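\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\law}{\mathrm{law}}

\begin{document}

\title{Accuracy of Numerical Time-Averaging and Stationary Measures without Fast Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long time simulation of a metastable stochastic differential equation (SDE) is studied. The usual error constants grow like a power of the mixing time, and so are exponentially large at low temperature. We show that, for overdamped and kinetic Langevin equations with general forces, a method of weak order $p$ reproduces expected time averages over $[0,T]$ with relative error $K\tau\Delta^p$ times a polynomial in $\log T$, the dimension and the size of the coefficients. Here $K$ counts the metastable states and $\tau$ is the time needed to settle into them. Neither ergodicity nor reversibility is assumed. As a consequence, the mixing time enters the error in the stationary measure only through its logarithm. On a torus the same is true of the weak error, uniformly in time. The proofs rest on an $L^1$ estimate for the Poisson equation. The linear dependence on $K$ is optimal up to logarithms.

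\textbf{AMS subject classification.} Primary 65C30; secondary 60H35, 60J05, 65C05.
\end{abstract}

\section{Introduction}

A molecular simulation may take billions of steps between two transitions from one conformation to another. Its time step $\Delta$ is chosen to resolve the fast vibrations, with no regard to the rarity of the transitions, and the computed populations of the conformations are nevertheless trusted. This practice raises three questions. (i) Must the time step shrink as the mixing time grows? (ii) Are small probabilities computed with a small relative error? (iii) Does the numerical method follow the slow approach to equilibrium?

For a fixed ergodic SDE the order of the long time error is well understood, beginning with \cite{Talay,TT}. Mattingly, Stuart and Tretyakov \cite{MST} proved that a method of weak order $p$ computes time averages with bias at most $C(\Delta^p+1/T)$, for hypoelliptic equations and general random increments. Their constant is controlled by the supremum of the derivatives of the solution of a Poisson equation. For a double well at inverse temperature $\beta$, this is exponentially large in $\beta$. Other approaches use perturbation theory \cite{SS,Mit,DE}, backward error analysis \cite{DF}, decay of derivatives of the semigroup \cite{CDO,PP}, or functional inequalities \cite{RRT,VW}. Kinetic Langevin dynamics is treated in \cite{LMS,CCHT}, and a recent mean square analysis is \cite{Ye}. These arguments let local errors accumulate over a global relaxation time, so their constants are either unspecified or grow like a power of that time.

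Less is known without fast mixing. For a chain with finitely many states, a small relative change of the transition probabilities changes the stationary law by an amount controlled by the number of states \cite{OC,TVW}. This rests on the tree formula, which also gives logarithmic asymptotics for small noise \cite{FW}. For Langevin sampling, bounds on the Fisher information \cite{BCESZ} need no mixing, but they do not determine the weights of well separated modes. The higher eigenvalues of the generator were used in \cite{KLV} to analyze runs of moderate length that start from data with the correct weights.

In this paper the mixing time is replaced by two local quantities. We assume that there are a time $\tau$ and a measure $\nu$ of total mass $K$ such that
\[
P_\tau(x,A)\le \nu(A)+\tfrac12
\]
for all sets $A$ and all relevant starting points $x$. This is a form of Doeblin's original condition \cite[Ch.~V]{Doob}. It holds if the process settles into $K$ wells by time $\tau$, and it puts no restriction on the rates of transition between them. Our main result, Theorem~\ref{thm:main}, bounds the relative error of expected time averages by
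\[
\vartheta=K\tau\Lambda^{a}\Delta^p ,
\]
up to additive terms that can be made negligible. The exponent $a$ depends only on $p$. For Langevin equations, $\Lambda$ is polynomial in $\log T$, the dimension and the size of the coefficients. The consequences below appear to be new.
\begin{itemize}
\item For every smooth drift on a torus, gradient or not, the weak error of the Euler scheme at inverse temperature $\beta$ is at most $C\beta^c\Delta$ at all times. The stationary error of the BAOAB scheme is at most $C(\beta+\log\frac1\Delta)^c\Delta^2$.
\item In the stationary error of the Langevin algorithm on $\R^d$, the inverse spectral gap $1/\lambda_1$ may be replaced by $\min_K K(1+1/\lambda_K)$, at a polynomial cost. For a mixture of $K$ unit Gaussians the error constant is polynomial in $K$, $d$ and the size of the means.
\end{itemize}

The main tool is still the Poisson equation, but we measure its solution differently. The solution is huge, and so is the mean square of its increments along a trajectory. We show that the mean \emph{absolute} increment is only $K$ times a logarithm. This suffices, because numerical methods have a small local error in a relative sense.

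We have not optimized the exponents, and we consider only smooth observables. For multiplicative noise under H\"ormander's condition we obtain $T^\theta$, for every $\theta>0$, in place of a power of $\log T$. In spatially extended systems $K$ may be exponential in the size of the system, and then our bounds are not useful.

Sections~\ref{sec:sde} and \ref{sec:num} describe the equations and the methods. Section~\ref{sec:poisson} contains the $L^1$ estimate. Section~\ref{sec:time} treats time averages and then single times. Section~\ref{sec:stat} treats stationary measures, the applications and the optimality of the bounds. The statistical error is discussed in Section~\ref{sec:var}.

\section{SDE setting}\label{sec:sde}

The state space $E$ is the quotient of $\R^d$ by a discrete subgroup. Thus it may be $\R^d$, a cylinder, or a torus of any size. Consider
\begin{equation}\label{eq:sde}
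dX(t)=f(X(t))\,dt+g(X(t))\,dW(t),
\end{equation}
where $f$ and $g$ are smooth and their derivatives of each positive order are bounded. Let $\cL$ be the generator and $P_t$ the semigroup. Vectors and matrices carry the Euclidean norm, and $\|D^ju(x)\|$ is the norm of the derivative as a multilinear map.

We fix an integer $p\ge1$, a tolerance $\eps\in(0,\frac1{20}]$ and a Borel set $B\subset E$ in which the simulation is expected to stay. On a torus one takes $B=E$. Unless stated otherwise, $C$ denotes a changing constant that depends only on $p$. We put $|\phi|_H=\max_{0\le j\le 2p+2}\sup_x\|D^j\phi(x)\|$.

A nonnegative function $u\in C^{2p+2}(E)$ is called \emph{$\lambda$-regular} if
\[
\|D^ju(x)\|\le\lambda^j u(x)\qquad\text{for all }x\in E,\ 1\le j\le 2p+2 .
\]
If $u$ is also positive, then $\log u$ is $\lambda$-Lipschitz. If $|\phi|_H\le1$, then $(\phi+2)/3$ is $1$-regular with values in $[\frac13,1]$, so results about regular functions cover all smooth observables. Smoothed indicators $e^{-\lambda h}$ of rare sets, with $|h|_H\le 1$ and $\lambda\ge1$, are $C\lambda$-regular. A positive Borel function $w$ is called \emph{admissible} if $\sup w\le\eps^{-2}\inf w$. The semigroup preserves admissibility.

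A single parameter $\Lambda$ collects all the quantities on which our bounds depend polynomially.

\begin{assumption}\label{ass:reg}
There is $\Lambda\ge\max\{d,\log(1/\eps)\}$ with the following properties.
\begin{enumerate}
\item[(i)] $|f|\le\Lambda$ on $B$. On $E$, $|g|\le\Lambda$ and $\|D^jf\|,\|D^jg\|\le\Lambda$ for $1\le j\le2p+2$.
\item[(ii)] If $w$ is admissible, then $P_tw$ is $\Lambda$-regular for $t\ge1$. If $w$ is also $\lambda$-regular with $\lambda\ge1$, then $P_tw$ is $\Lambda\lambda$-regular for all $t\ge0$.
\end{enumerate}
\end{assumption}

Since $\Lambda\ge2$, constants can be absorbed into powers of $\Lambda$. By the semigroup property, part (ii) concerns only times up to $1$.

\begin{proposition}\label{prop:reg}
\textup{(a)} Let $R\ge2$, $\sigma\ge1/R$ and $\|D^jf\|\le R$ for $1\le j\le 2p+2$. Suppose that either $g=\sigma I$, or $x=(y,v)$ and \eqref{eq:sde} has the kinetic form
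\[
dy=v\,dt,\qquad dv=f_2(y,v)\,dt+\sigma\,dW .
\]
Then Assumption~\textup{\ref{ass:reg}(ii)} holds whenever $\Lambda\ge R^C\sqrt{\log(1/\eps)}$.

\textup{(b)} Suppose that $f$ and $g$ are bounded and satisfy the parabolic H\"ormander condition uniformly. Then, for every $\theta>0$, Assumption~\textup{\ref{ass:reg}(ii)} holds whenever $\Lambda\ge C_\theta\eps^{-\theta}$. Here $C_\theta$ depends on the dimensions, the coefficient bounds and the H\"ormander constants, but not on the size of $E$.
\end{proposition}

\begin{proof}
For admissible $w$, a random variable $Y$ and $r\ge2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E|w(X(t))Y|\le\|Y\|_{L^r}(\sup w)^{1/r}(P_tw)^{1-1/r}\le\eps^{-2/r}\|Y\|_{L^r}P_tw .
\end{equation}

(a) Let $s=1/R$. For $t\le s$ the derivatives of $X(t)$ in the initial point, up to order $2p+2$, are bounded pathwise by $C$. By the chain rule, $P_t$ then maps $\lambda$-regular functions to $C\lambda$-regular ones. It remains to show that $P_sw$ is $\Lambda$-regular for admissible $w$, since $P_tw=P_sP_{t-s}w$ for $t\ge s$.

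For $\xi\in\R^d$ we choose a path $\gamma_t$, linear in $\xi$, with $\gamma_0=\xi$ and $\gamma_s=0$. In the first case $\gamma_t=(1-t/s)\xi$. In the kinetic case $\gamma_t=(c_t,\dot c_t)$, where $c$ is the cubic polynomial with these boundary values. In both cases there is a process $b_t(\xi)$ with
\[
g\,b_t(\xi)=f(X(t)+\gamma_t)-f(X(t))-\dot\gamma_t .
\]
It vanishes at $\xi=0$, and its derivatives in $\xi$ up to order $2p+2$ are bounded by $R^C$. The process $X(t)+\gamma_t$ solves \eqref{eq:sde} with $dW$ replaced by $dW-b_t\,dt$. Girsanov's theorem, used as in \cite{ATW,GW}, gives
\[
P_sw(x+\xi)=\E_x\Big[w(X(s))\exp\Big(\int_0^sb_t\cdot dW-\frac12\int_0^s|b_t|^2dt\Big)\Big].
\]
Consider the $j$th derivative of the exponential at $\xi=0$ in a unit direction. It is a polynomial of degree at most $j$ in stochastic integrals, and both its coefficients and the integrands are bounded by $R^C$. Its $L^r$ norm is therefore at most $R^Cr^{j/2}$. Now use \eqref{eq:holder} with $r=\log(1/\eps)$, and polarize.

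(b) Under these hypotheses every partial derivative of $P_1w$ has the form $\E_x[w(X(1))Y]$, where $Y$ does not depend on $w$ and has moments of all orders, uniformly in $x$ \cite{KS}. The derivatives of the flow also have uniformly bounded moments for $t\le1$. Both claims follow from \eqref{eq:holder} with $r\ge2/\theta$.
\end{proof}

The next assumption takes the place of ergodicity.

\begin{assumption}\label{ass:D}
There are $\tau\ge1$ and a measure $\nu$ on $E$ of finite total mass $K\ge1$ such that $P_\tau(x,A)\le\nu(A)+\frac12$ for all $x\in B$ and all Borel sets $A$.
\end{assumption}

For instance, suppose that each $P_\tau(x,\cdot)$, $x\in B$, is within total variation distance $\frac12$ of some mixture of fixed probability measures $\nu_1,\dots,\nu_K$. Then we may take $\nu=\sum\nu_i$.

Integration over level sets shows that $P_\tau w\le\nu(w)+\frac12$ on $B$ whenever $0\le w\le1$. Hence the assumption persists at time $\tau+t$, with the measure $\nu P_t$ of the same mass.

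\section{Numerical approximations}\label{sec:num}

Let $\Delta\in(0,1]$. We consider methods of the form
\begin{equation}\label{eq:method}
X_{j+1}=\Psi(X_j,\sqrt\Delta,\eta_{j+1}),
\end{equation}
where the $\eta_j$ are independent copies of a random vector $\eta$. The initial value $X_0=X(0)$ is independent of the noise and has an arbitrary law.

\begin{assumption}\label{ass:num}
We have $\E e^{|\eta|/\Lambda}\le2$. For $x\in B$, the map $h\mapsto\Psi(x,h,\eta)$ is smooth on $[0,1]$, with $\Psi(x,0,\eta)=x$ and
\[
|\partial_h^j\Psi(x,h,\eta)|\le\Lambda(1+|\eta|)^j,\qquad 1\le j\le2p+2 .
\]
For each $x\in B$ and $u\in C_c^\infty(E)$, $\E_xu(X_1)-P_\Delta u(x)=O(\Delta^{p+1})$ as $\Delta\to0$.
\end{assumption}

The last requirement is the usual condition for weak order $p$, and no uniformity is asked of it. In the following examples Assumption~\ref{ass:num} follows from Assumption~\ref{ass:reg}(i), after $\Lambda$ is replaced by a fixed power of itself.

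\begin{example}[Euler scheme]\label{ex:euler}
Here $\Psi=x+h^2f(x)+hg(x)\eta$ and $p=1$. The components of $\eta$, at most $\Lambda$ in number, are independent. They have a fixed law with an exponential moment and with first three moments $0,1,0$. Gaussian variables and random signs are both allowed.
\end{example}

\begin{example}[BAOAB]\label{ex:baoab}
For $dy=v\,dt$, $dv=(F(y)-v)\,dt+\sqrt{2/\beta}\,dW$, apply the maps
\[
\mathrm B:\ v\mapsto v+\tfrac\Delta2F(y),\qquad
\mathrm A:\ y\mapsto y+\tfrac\Delta2v,\qquad
\mathrm O:\ v\mapsto e^{-\Delta}v+\sqrt{(1-e^{-2\Delta})/\beta}\;\eta
\]
in the order given by the name, with $\eta$ standard Gaussian. This symmetric splitting has $p=2$ \cite{LMS}.
\end{example}

Increasing $\tau$ by less than $\Delta$, we assume from now on that $\tau=n\Delta$ with $n$ an integer. Let $Q(x,\cdot)$ be the transition kernel of \eqref{eq:method} for $x\in B$, and let $Q(x,\cdot)=P_\Delta(x,\cdot)$ for $x\notin B$. The chain with kernel $Q$ can be taken equal to $X_j$ until it leaves $B$. We write
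\[
\sP=P_\tau,\qquad \sQ=Q^n .
\]

\begin{lemma}\label{lem:local}
Let Assumptions~\textup{\ref{ass:reg}} and \textup{\ref{ass:num}} hold. For each $b\ge1$ there is $a_0=a_0(p,b)$ such that, if $\Lambda^{a_0}\Delta\le1$, every admissible $\Lambda^b$-regular function $u$ satisfies
\[
|Qu-P_\Delta u|\le\Lambda^{a_0}\Delta^{p+1}P_\Delta u .
\]
\end{lemma}

\begin{proof}
Only points $x\in B$ need attention. We lift to $\R^d$, normalize $u(x)=1$, and let constants depend on $b$. With $\lambda=\Lambda^b$ we have $\|D^ju(y)\|\le\lambda^je^{\lambda|y-x|}$. Hence, on $[0,\sqrt\Delta]$, the derivative of order $2p+2$ of $h\mapsto\E u(\Psi(x,h,\eta))$ is at most
\[
\Lambda^C\,\E\big[(1+|\eta|)^{2p+2}e^{\lambda\Lambda\sqrt\Delta(1+|\eta|)}\big]\le\Lambda^C .
\]
The derivative of order $p+1$ of $t\mapsto P_tu(x)$ is $P_t\cL^{p+1}u(x)$, and
\[
|\cL^{p+1}u(y)|\le\Lambda^C(1+|y-x|)^{p+1}e^{\lambda|y-x|}.
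\]
By Gronwall's lemma, $|X(t)-x|\le e(\Lambda\Delta+\sup_{s\le\Delta}|\int_0^sg\,dW|)$ for $t\le\Delta$. Each of the $d\le\Lambda$ components of the martingale has quadratic variation at most $\Lambda^2\Delta$. For $a_0$ large, the exponential martingale inequality therefore gives $|P_t\cL^{p+1}u(x)|\le\Lambda^C$.

The Taylor polynomials of degree $2p+1$ in $h$ of $\E u(\Psi(x,h,\eta))$ and $P_{h^2}u(x)$ depend only on the derivatives of $u$ at $x$. They coincide by the order condition. Thus $|Qu(x)-P_\Delta u(x)|\le\Lambda^C\Delta^{p+1}$. Finally, Jensen's inequality gives $P_\Delta u(x)\ge\exp(-\lambda\E|X(\Delta)-x|)\ge\frac12$.
\end{proof}

Relative errors are propagated by positivity alone.

\begin{lemma}\label{lem:block}
Let Assumptions~\textup{\ref{ass:reg}} and \textup{\ref{ass:num}} hold. There is $a_1=a_1(p)$ such that the following statements hold on $E$ if $\delta:=\tau\Lambda^{a_1}\Delta^p\le\frac12$.
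\begin{enumerate}
\item[(i)] If $u$ is admissible and $\Lambda$-regular, $t\ge0$ and $0\le j\le n$, then
\[
|Q^jP_tu-P_{t+j\Delta}u|\le\delta P_{t+j\Delta}u .
\]
\item[(ii)] If $w:E\to[0,1]$ is Borel, then $|\sQ\sP w-\sP^2w|\le\delta\,(\inf_{z\in\R}\sP^2|w-z|+2\eps)$.
\item[(iii)] If $\eps\le v\le2$ and $\log v$ is $\Lambda$-Lipschitz, then $\frac1{15}\sP v\le\sQ v\le15\,\sP v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) for $\Lambda^b$-regular $u$, where $b=b(p)\ge1$ is fixed below. All the functions $P_tu$ are admissible and $\Lambda^{b+1}$-regular. With $\kappa=\Lambda^{a_0}\Delta^{p+1}$, Lemma~\ref{lem:local} and induction give
\[
(1-\kappa)^jP_{t+j\Delta}u\le Q^jP_tu\le(1+\kappa)^jP_{t+j\Delta}u .
\]
Since $n\kappa=\tau\Lambda^{a_0}\Delta^p$, it suffices to take $a_1=pa_0+1$.

For (ii), let $z\in[0,1]$. Apply (i) to the two functions $\sP((w-z)^\pm+\eps)$ and subtract.

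For (iii), let $\log u$ be the convolution of $\log v$ with the Gaussian law of covariance $s^2I$, where $s=1/(\Lambda\sqrt d)$. Then $|\log u-\log v|\le1$ and $\|D^j\log u\|\le C\Lambda s^{1-j}$ for $1\le j\le 2p+2$. Hence $u$ is admissible and $\Lambda^b$-regular for some $b=b(p)$. Apply (i) to $u$, and note that $2e^2<15$.
\end{proof}

\section{Poisson equation}\label{sec:poisson}

\subsection{Background}

Suppose that $\mu$ is stationary for $\sP$, that $\mu^\Delta$ is stationary for $\sQ$, and that $\psi$ solves
\begin{equation}\label{eq:poisson}
\psi-\sP\psi=\phi-\mu(\phi).
\end{equation}
The method of \cite{MST} rests on identities such as
\[
\mu^\Delta(\phi)-\mu(\phi)=\mu^\Delta\big((\sQ-\sP)\psi\big).
\]
Lemma~\ref{lem:block}(ii) suggests bounding the right-hand side by the average absolute fluctuation of $\psi$. We control this fluctuation by crossings of levels. For $c\in\R$ put
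\begin{equation}\label{eq:G}
G_c\psi=\sP(\psi-c)^+-(\sP\psi-c)^+=\min\{\sP(\psi-c)^+,\ \sP(\psi-c)^-\}.
\end{equation}
This is a discrete analogue of the local time in Tanaka's formula. Under Assumption~\ref{ass:D}, a few levels account for the fluctuation from every starting point.

\begin{lemma}\label{lem:levels}
Let Assumption~\textup{\ref{ass:D}} hold. There is an integer $M\le140K\log(1/\eps)$ such that one can assign levels $c_1(\psi),\dots,c_M(\psi)\in[0,2]$ to every Borel function $\psi:E\to[0,1]$, with
\begin{equation}\label{eq:levels}
\sP|\psi-\sP\psi(x)|(x)\le4\sum_{l=1}^MG_{c_l(\psi)}\psi(x)+4\eps\qquad\text{for }x\in B,
\end{equation}
and with $c_l(\psi')-c_l(\psi)\le\sup(\psi'-\psi)^+$ for all $\psi,\psi'$ and $l$.
\end{lemma}

\begin{proof}
For integers $1\le i\le4K$ let $s_i=\min\{s:\nu(\psi\le s)\ge i/4\}\in[0,1]$. Let $\mathcal R$ consist of $0$ and of the numbers $\pm\eps(17/16)^j$, $j\ge0$, that lie in $[-1,1]$. The levels are $(s_i+r)^+$, indexed by $i$ and $r\in\mathcal R$. The bound on $M$ and the last assertion follow directly from this definition.

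Every interval $[s,s']$ with $\nu(s\le\psi\le s')\ge\frac14$ contains some $s_i$: take the $i$ for which $\nu(\psi<s)<i/4\le\nu(\psi<s)+\frac14$.

Fix $x\in B$, let $m=\sP\psi(x)$, and let $D$ be the left side of \eqref{eq:levels}. By Markov's inequality the set $\{|\psi-m|\le4D\}$ has probability at least $\frac34$ under $\sP(x,\cdot)$. Its $\nu$-measure is therefore at least $\frac14$, so $|m-s_i|\le4D$ for some $i$. Choose $r\in\mathcal R$ with
\[
|m-s_i-r|\le\max\{\eps,|m-s_i|/16\}\le\eps+D/4 .
\]
Since $m\ge0$, the level $c=(s_i+r)^+$ satisfies $|m-c|\le\eps+D/4$. Both numbers $\sP(\psi-m)^\pm(x)$ equal $D/2$. Hence $G_c\psi(x)\ge D/2-|m-c|\ge D/4-\eps$.
\end{proof}

\subsection{An $L^1$ bound: an illustrative example}

Let $B=E$, let $0\le\phi\le1$, and let $\psi$ solve \eqref{eq:poisson} with $0\le\psi\le S$. In a metastable system $S$ is comparable to the mixing time of $\sP$. By stationarity, for every level $c$,
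\[
\mu(G_c\psi)=\mu\big((\psi-c)^+\big)-\mu\big((\sP\psi-c)^+\big)\le\mu(|\psi-\sP\psi|)\le1 .
\]
Applying Lemma~\ref{lem:levels} to $\psi/S$ with $\eps=1/(20+S)$, we obtain
\begin{equation}\label{eq:L1}
\iint|\psi(y)-\sP\psi(x)|\,\sP(x,dy)\,\mu(dx)\le CK\log(20+S).
\end{equation}
By contrast, the integral of the square of the same increment is the asymptotic variance of $\phi$, which is typically of order $S$.

To use this idea we need \eqref{eq:L1} along the numerical trajectory, whose law is unknown. The errors made in repeating the computation there are proportional to the quantity being estimated, and can be absorbed.

\section{Error analysis for the numerical time-average}\label{sec:time}

\subsection{Averages over arbitrary times}

We compare the two averages
\[
\hat\phi_N=\frac1N\sum_{j=0}^{N-1}\phi(X_j),\qquad
\tilde\phi_N=\frac1N\sum_{j=0}^{N-1}\phi(X(j\Delta)).
\]
Let $q_N$ be the probability that $X_j\notin B$ for some $j\le N$. It vanishes if $B=E$.

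\begin{theorem}\label{thm:main}
There is $a=a(p)$ with the following property. Let Assumptions~\textup{\ref{ass:reg}--\ref{ass:num}} hold, and suppose that
\[
\vartheta:=K\tau\Lambda^a\Delta^p\le1 .
\]
Then, for every $\Lambda$-regular $\phi:E\to[0,1]$, every $N\ge1$ and every $T\ge\max\{1,N\Delta\}$,
\begin{equation}\label{eq:main}
|\E\hat\phi_N-\E\tilde\phi_N|\le\vartheta\,(\E\tilde\phi_N+T\eps)+2Tq_N .
\end{equation}
\end{theorem}

One may take $\eps=(20T)^{-2}$, or any smaller value. Proposition~\ref{prop:reg} then gives the dependence on $T$ announced in the introduction.

\begin{proof}
For later use we allow general weights $\alpha_0,\dots,\alpha_N\ge0$ with sum $1$, and set $\alpha_j=0$ for $j>N$. Define
\[
\psi_k=\sum_{j\ge0}\alpha_{kn+j}P_{j\Delta}\phi,\qquad
\chi_k=\sum_{j=0}^{n-1}\alpha_{kn+j}P_{j\Delta}\phi .
\]
These functions take values in $[0,1]$ and vanish for $kn>N$. They solve the time-dependent Poisson equation
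\begin{equation}\label{eq:tp}
\psi_k-\sP\psi_{k+1}=\chi_k .
\end{equation}
Put $m_k=\sup(\psi_{k+1}-\psi_k)^+$, $\mathfrak m=\sum_km_k$ and $A=\sum_j\alpha_j\E\phi(X(j\Delta))$. We shall prove that
\begin{equation}\label{eq:weights}
\Big|\sum_j\alpha_j\E\phi(X_j)-A\Big|\le\vartheta\,(A+\mathfrak m+T\eps)+2Tq_N .
\end{equation}
For the weights of $\hat\phi_N$ the functions $\psi_k$ are nonincreasing in $k$. Thus $\mathfrak m=0$, and \eqref{eq:main} follows.

Assume at first that $\phi\ge\eps$, so that $\phi$ is admissible. Let $\delta$ and $M$ be as in Lemmas~\ref{lem:block} and \ref{lem:levels}. By taking $a$ large we can make $\delta M/\vartheta$ smaller than any given constant. Let $\av{u}_k$ be the expectation of $u$ after $kn$ steps of the chain with kernel $Q$, so that $\av{\sQ u}_k=\av{u}_{k+1}$ and $A=\av{\psi_0}_0$. Sums over $k$ run over $0\le k\le N/n$ and have at most $2T$ terms.

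\emph{Step 1: the error in terms of fluctuations.}
Let $S=\sum_k\av{\chi_k}_k$. Lemma~\ref{lem:block}(i) and the definition of $Q$ give
\begin{equation}\label{eq:S}
\Big|\sum_j\alpha_j\E\phi(X_j)-S\Big|\le\delta S+q_N .
\end{equation}
The same lemma gives $|(\sQ-\sP)\chi_{k+1}|\le\delta\sP\chi_{k+1}$, and therefore
\begin{equation}\label{eq:source}
\sum_k\av{\sP\chi_{k+1}}_k\le2S .
\end{equation}
Introduce the fluctuations over one and two blocks,
\[
d_k=\inf_{z}\sP|\psi_{k+1}-z|,\qquad
D_k=\inf_{z}\sP^2|\psi_{k+2}-z|,\qquad
V=\sum_k\av{D_k}_k ,
\]
where the infima are taken pointwise over $z\in[0,1]$. Telescoping with \eqref{eq:tp} yields $A-S=\sum_k\av{(\sP-\sQ)\psi_{k+1}}_k$. Insert $\psi_{k+1}=\chi_{k+1}+\sP\psi_{k+2}$ and use Lemma~\ref{lem:block}(ii) to obtain
\begin{equation}\label{eq:AS}
|A-S|\le\delta\,(2S+V+4T\eps).
\end{equation}

\emph{Step 2: the contribution of one level.}
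Fix $l\le M$ and put
\[
c_k=c_l(\psi_k),\qquad w_k=(\psi_k-c_k)^+,\qquad g_{k,l}=G_{c_{k+1}}\psi_{k+1}.
\]
Since $c_{k+1}\le c_k+m_k$, equations \eqref{eq:G} and \eqref{eq:tp} imply
\[
\sP w_{k+1}=g_{k,l}+(\psi_k-\chi_k-c_{k+1})^+\ge g_{k,l}+w_k-\chi_k-m_k .
\]
Use this with $k+1$ in place of $k$, apply $\sP$ and take expectations:
\[
\av{\sP g_{k+1,l}}_k\le\av{\sP^2w_{k+2}}_k-\av{\sP w_{k+1}}_k+\av{\sP\chi_{k+1}}_k+m_{k+1}.
\]
The function $w_{k+2}$ is a $1$-Lipschitz function of $\psi_{k+2}$. Hence Lemma~\ref{lem:block}(ii) gives
\[
\av{\sP^2w_{k+2}}_k\le\av{\sP w_{k+2}}_{k+1}+\delta\,(\av{D_k}_k+2\eps).
\]
The differences $\av{\sP w_{k+2}}_{k+1}-\av{\sP w_{k+1}}_k$ telescope. Their sum is nonpositive, because $w_1\ge0$ and $w_k=0$ for $kn>N$. With \eqref{eq:source} we conclude that
\begin{equation}\label{eq:onelevel}
\sum_k\av{\sP g_{k+1,l}}_k\le2S+\mathfrak m+\delta\,(V+4T\eps).
\end{equation}

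\emph{Step 3: closing the estimate.}
Each of the functions $d_k+\eps$ and $g_{k,l}+\eps$ is an infimum of functions $\sP w$ with $w$ admissible. By Assumption~\ref{ass:reg}(ii) their logarithms are $\Lambda$-Lipschitz. Lemma~\ref{lem:block}(iii) therefore gives
\begin{equation}\label{eq:swap}
\av{\sP d_{k+1}}_k\le15\,(\av{d_{k+1}}_{k+1}+\eps),\qquad
\av{g_{k+1,l}}_{k+1}\le15\,(\av{\sP g_{k+1,l}}_k+\eps).
\end{equation}
For any two points $y,y'$ and any $z$, \eqref{eq:tp} gives
\[
|\psi_{k+2}(y')-z|\le|\psi_{k+2}(y')-\sP\psi_{k+2}(y)|+\chi_{k+1}(y)+|\psi_{k+1}(y)-z| .
\]
Integrate against $\sP(x,dy)\sP(y,dy')$. The mean absolute deviation from the mean is at most twice that from any constant, so $D_k\le2\sP d_{k+1}+\sP\chi_{k+1}+d_k$. By \eqref{eq:source} and \eqref{eq:swap},
\[
V\le C\Big(\sum_k\av{d_k}_k+S+T\eps\Big).
\]
Taking $z=0$ shows that $\av{d_0}_0\le A$. For $1\le k\le N/n$ we use Lemma~\ref{lem:levels} on $B$, the bound $d_k\le1$ off $B$, and then \eqref{eq:swap}:
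\[
\av{d_k}_k\le4\sum_l\av{g_{k,l}}_k+4\eps+q_N\le60\sum_l\av{\sP g_{k,l}}_{k-1}+CM\eps+q_N .
\]
Summing over $k$ and using \eqref{eq:onelevel} for each level, we find
\[
V\le CM\,(A+S+\mathfrak m+T\eps+Tq_N+\delta V).
\]
Since $V$ is finite and $\delta M$ is small, the last term can be absorbed. Now \eqref{eq:AS} gives
\[
|A-S|\le C\delta M\,(A+S+\mathfrak m+T\eps+Tq_N).
\]
Writing $S\le A+|A-S|$ and absorbing once more removes $S$ from the right side. Together with \eqref{eq:S}, this bounds the left side of \eqref{eq:weights} by
\[
\tfrac14\vartheta\,(A+\mathfrak m+T\eps+Tq_N)+q_N .
\]

For general $\phi$, apply this bound to $(1-\eps)\phi+\eps$. This change multiplies the error by $1-\eps$, increases $A$ by at most $\eps$, and does not increase $\mathfrak m$. We obtain \eqref{eq:weights}.
\end{proof}

\subsection{The weak error at a single time}

Without averaging in time, a slowly damped oscillation could turn a small error in frequency into a large error in phase. Assumption~\ref{ass:D} limits such oscillations, because a coherent oscillation passes through many distinguishable phases. For finite chains this principle goes back to Dmitriev and Dynkin \cite{DD}.

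\begin{theorem}\label{thm:fixed}
Let $E$ be compact and let Assumptions~\textup{\ref{ass:reg}--\ref{ass:num}} hold with $B=E$. Then, for $|\phi|_H\le1$ and $N\Delta\le1/\eps$,
\[
|\E\phi(X_N)-\E\phi(X(N\Delta))|\le K^5\tau^3\Lambda^C\Delta^p .
\]
\end{theorem}

\begin{proof}
We may replace $\phi$ by $(\phi+2)/3$ and assume that $\vartheta\le1$. We claim that, in the supremum norm,
\begin{equation}\label{eq:analytic}
\|\cL P_{t+3}\phi\|\le K^4\tau^2\Lambda^C/t\qquad\text{for }t\ge1 .
\end{equation}
Granting this, use \eqref{eq:weights} with $\alpha_N=1$ and $T=1/\eps$. Here $\psi_k=P_{N\Delta-k\tau}\phi$ for $kn\le N$. Hence
\[
\mathfrak m\le5+\int_4^{1/\eps}\|\cL P_t\phi\|\,dt\le K^4\tau^2\Lambda^C ,
\]
and the theorem follows.

To prove \eqref{eq:analytic}, regard $\cL$ as the generator on the complex continuous functions. We first show that, for real $\omega\ne0$ and $u$ in its domain,
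\begin{equation}\label{eq:res}
\|u\|\le r(\omega)\|(\cL-i\omega)u\|,\qquad r(\omega):=100K^2(\tau+2\pi/|\omega|).
\end{equation}
Normalize $\|u\|=u(x_0)=1$ and put $\theta=(\tau+2\pi/|\omega|)\|(\cL-i\omega)u\|$. Then $\|P_tu-e^{i\omega t}u\|\le\theta$ for $t\le\tau+2\pi/|\omega|$. Given $\zeta$ with $|\zeta|=1$, choose $t\le2\pi/|\omega|$ with $e^{i\omega(t+\tau)}=\zeta$. Since $\mathrm{Re}\,e^{-i\omega t}P_tu(x_0)\ge1-\theta$, there is a point $x$ with $\mathrm{Re}\,e^{-i\omega t}u(x)\ge1-\theta$. At this point
\[
P_\tau|u-\zeta|^2(x)\le2-2\,\mathrm{Re}\,\bar\zeta P_\tau u(x)\le4\theta .
\]
By Markov's inequality and Assumption~\ref{ass:D}, $\nu(|u-\zeta|\le4\sqrt\theta)\ge\frac14$. Take $J=\lfloor4K\rfloor+1\le5K$ equally spaced values of $\zeta$. They are at least $4/J$ apart, and the corresponding sets cannot be disjoint. Thus $8\sqrt\theta\ge4/J$, which gives \eqref{eq:res}.

Let $R_z=(z-\cL)^{-1}$, so that $\|R_z\|\le1/\mathrm{Re}\,z$ for $\mathrm{Re}\,z>0$. A boundary point of the spectrum is an approximate eigenvalue. Hence \eqref{eq:res} shows that $R_{i\omega}$ exists and has norm at most $r(\omega)$. These two bounds and a Neumann series give
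\[
\|R_z\|\le2r(\omega),\qquad |z|\,\|R_z\|\le1+2|\omega|r(\omega)
\]
on the region $\Omega=\{z=s+i\omega:\ \omega\ne0,\ -1/(2r(\omega))\le s\le1\}$.

Assumption~\ref{ass:reg}, applied to $w+2$ for real $w$ with $|w|\le1$, gives $\|\cL P_1\|\le\Lambda^C$. So $v=P_3\phi$ satisfies $\|\cL^jv\|\le\Lambda^C$ for $j\le3$. Let $y=(\cL+1)^2v$. Using $(z+1)R_z=I+R_z(\cL+1)$ twice and inverting the Laplace transform, we get
\[
\cL P_tv=e^{-t}\cL v+te^{-t}(\cL+1)\cL v+\frac1{2\pi i}\int_{\mathrm{Re}\,z=1}\frac{e^{zt}}{(z+1)^2}R_z\cL y\,dz .
\]
On $\Omega$ we have $\|R_z\cL y\|\le K^2\tau\Lambda^C$. For $|\omega|\ge1$ this follows from the bound on $\|R_z\|$, and for $|\omega|\le1$ from $R_z\cL y=zR_zy-y$. In particular the integrand is bounded near the origin. We may thus move the contour to the left boundary of $\Omega$, which is a Lipschitz graph through the origin. Since $1/r(\omega)\ge\min\{|\omega|,1\}/(CK^2\tau)$, the integral is at most
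\[
K^2\tau\Lambda^C\int_\R\frac{e^{-t/(2r(\omega))}}{1+\omega^2}\,d\omega\le K^4\tau^2\Lambda^C/t .
\]
This proves \eqref{eq:analytic}.
\end{proof}

\section{Error analysis for the numerical stationary measures}\label{sec:stat}

As in \cite{MST}, we use the metric $\rho(\mu_1,\mu_2)=\sup_{|\phi|_H\le1}|\mu_1(\phi)-\mu_2(\phi)|$. We write $\mu^\Delta$ for an arbitrary stationary measure of \eqref{eq:method}. It need not be unique.

\subsection{Distances on a torus}\label{sec:torus}

Let $E$ be compact and let Assumptions~\ref{ass:reg}--\ref{ass:num} hold with $B=E$. Let $t_{\rm mix}\ge1$ be a time at which any two transition probabilities of \eqref{eq:sde} are within total variation distance $\frac12$. Then \eqref{eq:sde} has a unique stationary measure $\mu$, and we put $\bar\phi=\mu(\phi)$.

We have $\|P_t\phi-\bar\phi\|_\infty\le4\cdot2^{-t/t_{\rm mix}}\|\phi\|_\infty$. Assumption~\ref{ass:reg}(ii), applied after rescaling and adding a constant, upgrades this to
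\[
|P_t\phi-\bar\phi|_H\le\Lambda^C2^{-t/t_{\rm mix}}|\phi|_H\qquad\text{for }t\ge0 .
\]
Let $A_N=\frac1N\sum_{j<N}P_{j\Delta}$. We can therefore fix $T_0=\Lambda^Ct_{\rm mix}$ so that
\begin{equation}\label{eq:contract}
|A_N\phi-\bar\phi|_H\le\frac{T_0}{2N\Delta},\qquad |P_{N\Delta}\phi-\bar\phi|_H\le\frac12
\end{equation}
whenever $N\Delta\ge T_0$ and $|\phi|_H\le\Lambda^{2p+2}$.

\begin{theorem}\label{thm:stat}
In this setting suppose that $2T_0\eps\le1$ and $\vartheta\le1$. Then the following hold.
\begin{enumerate}
\item[(i)] For $|\phi|_H\le1$ and $T=N\Delta$, $|\E\hat\phi_N-\bar\phi|\le C(\vartheta+T_0/T)$. Moreover $\rho(\mu^\Delta,\mu)\le C\vartheta$.
\item[(ii)] If $\phi:E\to[0,1]$ is $\Lambda$-regular and $\bar\phi\ge\sqrt{T_0\eps}$, then $|\mu^\Delta(\phi)/\bar\phi-1|\le C\vartheta$.
\item[(iii)] $\sup_{N\ge0}\rho\big(\law(X_N),\law(X(N\Delta))\big)\le K^5\tau^3\Lambda^C\Delta^p$.
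\end{enumerate}
\end{theorem}

The mixing time affects $\vartheta$ only through the choice of $\eps$, hence logarithmically in the setting of Proposition~\ref{prop:reg}(a). The three statements address the three questions of the introduction.

\begin{proof}
Let $N_0=\lceil T_0/\Delta\rceil$, so that $T_0\le N_0\Delta\le2T_0\le1/\eps$.

(i) Let $\mu_N=\frac1N\sum_{j<N}\law(X_j)$. If the method is started from $\mu_N$, then $\E\hat\phi_{N_0}$ differs from $\mu_N(\phi)$ by at most $2N_0/N$. Theorem~\ref{thm:main}, applied to $(\phi+2)/3$, gives
\[
|\mu_N(\phi)-\mu_N(A_{N_0}\phi)|\le C\vartheta+2N_0/N .
\]
By \eqref{eq:contract}, $|\mu_N(A_{N_0}\phi)-\bar\phi|\le\frac12\rho(\mu_N,\mu)$. Taking the supremum over $\phi$, we obtain $\rho(\mu_N,\mu)\le C(\vartheta+T_0/T)$. For the second claim, start from $\mu^\Delta$ and let $N\to\infty$.

(ii) Take $N=\lceil T_0/(\bar\phi\Delta)\rceil$ and $T=N\Delta$, so that $T\eps\le2\bar\phi$. By \eqref{eq:contract}, $|A_N\phi-\bar\phi|_H\le\bar\phi/2$. Hence (i) gives $|\mu^\Delta(A_N\phi)-\bar\phi|\le C\vartheta\bar\phi$. Theorem~\ref{thm:main} with initial law $\mu^\Delta$ gives $|\mu^\Delta(\phi)-\mu^\Delta(A_N\phi)|\le C\vartheta\bar\phi$.

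(iii) Denote the distance by $e_N$, and the bound in Theorem~\ref{thm:fixed} by $\vartheta'$. Then $e_N\le\vartheta'$ for $N\le N_0$. For larger $N$, apply that theorem to the last $N_0$ steps and use \eqref{eq:contract}. This gives $e_N\le\vartheta'+\frac12e_{N-N_0}$, so $e_N\le2\vartheta'$.
\end{proof}

\subsection{Low temperature and high dimension}

The first application makes no assumption on the deterministic dynamics.

\begin{theorem}\label{thm:low}
Let $F$ be a smooth vector field on the unit torus and let $\beta\ge2$. There are $c$, depending only on the dimension, and $C_F$, independent of $\beta$ and $\Delta$, such that the following hold.
\begin{enumerate}
\item[(a)] For $dX=F(X)\,dt+\sqrt{2/\beta}\,dW$ and the method of Example~\textup{\ref{ex:euler}},
\[
\rho(\mu^\Delta,\mu)+\sup_{N\ge0}\rho\big(\law(X_N),\law(X(N\Delta))\big)\le C_F\beta^c\Delta .
\]
\item[(b)] For the equation and method of Example~\textup{\ref{ex:baoab}},
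\[
\rho(\mu^\Delta,\mu)\le C_F(\beta+\log(1/\Delta))^c\Delta^2 .
\]
\end{enumerate}
\end{theorem}

The second application is explicit in the dimension.

\begin{theorem}\label{thm:high}
Let $\mu(dx)\propto e^{-|x|^2/2-U(x)}dx$ on $\R^d$, where $U$ has bounded derivatives of each positive order and $\|D^jU\|\le R$ for $1\le j\le5$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\cL$ in $L^2(\mu)$ for
\[
dX=-(X+\nabla U(X))\,dt+\sqrt2\,dW .
\]
There is an absolute constant $c$ such that the Euler scheme with Gaussian increments satisfies
\[
\rho(\mu^\Delta,\mu)\le\big(2+d+R+\log(1/\Delta)\big)^c\,\Delta\,\min_{K\ge1}K\Big(1+\frac1{\lambda_K}\Big).
\]
\end{theorem}

\begin{proof}
(of Theorems~\ref{thm:low} and \ref{thm:high}) Let $L$ equal $C_0\beta$ in case (a), $C_0(\beta+\log(1/\Delta))$ in case (b), and $2+d+R+\log(1/\Delta)$ in Theorem~\ref{thm:high}. Here $C_0$ is large in terms of $F$, $d$ and the law of $\eta$. The constants $C$ may depend on $d$ in Theorem~\ref{thm:low}, and are absolute in Theorem~\ref{thm:high}. We may assume $\vartheta\le1$ below, since otherwise the bounds are trivial.

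\emph{Overlap of transition probabilities.}
Apply Proposition~\ref{prop:reg}(a) to $1+\mathbf 1_A$, with $\eps=\frac1{20}$. It shows that $x\mapsto P_1(x,A)$ is $L^C$-Lipschitz. Applied to $\mathbf 1_A+e^{-s}$, with $\eps=e^{-s}$ and $s\ge4$, it shows that $\log(P_1(\cdot,A)+e^{-s})$ is $L^C\sqrt s$-Lipschitz. Take $s=4+4L^{2C}|x-x'|^2$. If $P_1(x,A)\ge\frac12$, then $P_1(x',A)\ge\frac12e^{-s/2}-e^{-s}\ge e^{-s}$. Therefore
\begin{equation}\label{eq:overlap}
\sup_A|P_1(x,A)-P_1(x',A)|\le1-\exp\big(-L^C(1+|x-x'|^2)\big).
\end{equation}

\emph{Case \textup{(a)}.}
Let $\nu=\sum_iP_1(x_i,\cdot)$, where the $x_i$ form a net of mesh $L^{-C}$. Then Assumption~\ref{ass:D} holds with $\tau=1$ and $K\le L^C$. By \eqref{eq:overlap}, $t_{\rm mix}\le\exp(L^C)$. We can thus satisfy the hypotheses of Theorem~\ref{thm:stat} with $\log(1/\eps)$ and $\Lambda$ equal to fixed powers of $L$. This proves (a).

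\emph{The noncompact cases.}
Let $z$ denote the unbounded coordinate: $z=v$ in (b), and $z=x$ in Theorem~\ref{thm:high}. For both the SDE and the method, variation of constants writes $z$ as a sum of three terms. They are an exponentially decaying multiple of the initial value, a term bounded by $CL$, and a centered Gaussian vector with covariance at most $2I$. Consequently
\begin{equation}\label{eq:tail}
\mu^\Delta(|z|>CL+s)\le e^{-s^2/4}\qquad\text{for }s\ge0 .
\end{equation}
Also $Y=|z|^2$ satisfies $P_1Y\le\frac12Y+b$ with $b=L^C$.

By \eqref{eq:overlap}, two points with $Y(x)+Y(x')\le8b$ can be coupled at time $1$ with probability at least $\gamma=\exp(-L^C)$. As in the proof of Harris' theorem in \cite{HM}, consider the distance
\[
\mathbf 1_{x\ne x'}\Big(1+\frac\gamma{4b}\big(Y(x)+Y(x')\big)\Big).
\]
Treating the cases $Y(x)+Y(x')\le8b$ and $Y(x)+Y(x')>8b$ separately shows that $P_1$ contracts the associated transport distance by the factor $1-\gamma/8$. Hence $\mu$ exists and is unique. Moreover, with initial law $\mu^\Delta$ and $|\phi|\le1$, we have $|\E\tilde\phi_N-\mu(\phi)|\le\Delta^2$ for some $T=N\Delta\in[1,\exp(L^C)]$.

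Take $\eps=1/(20T)$ and $B=\{|z|\le L^C\}$. By \eqref{eq:tail} and a union bound over the $N+1$ points of the path, the exponent can be chosen so that $Tq_N\le\Delta^2$. Assumptions~\ref{ass:reg} and \ref{ass:num} hold with $\Lambda=L^C$. Theorem~\ref{thm:main} now gives
\begin{equation}\label{eq:nc}
\rho(\mu^\Delta,\mu)\le K\tau L^C\Delta^p
\end{equation}
for any $K$ and $\tau$ for which Assumption~\ref{ass:D} holds on $B$. In case (b), a net in $B$ gives $\tau=1$ and $K\le L^C$ as before. This proves (b).

\emph{The spectral criterion.}
In the setting of Theorem~\ref{thm:high}, let $P_t^0$ be the semigroup with $U=0$. Girsanov's theorem and the Cauchy--Schwarz inequality give $|P_1u|^2\le e^{R^2/2}P^0_1(u^2)$. The measure $P_1^0(x,\cdot)$ is Gaussian with mean $x/e$ and covariance $(1-e^{-2})I$. The density of $\mu$ at $y$ is at least $\exp(-CL^2-\frac12|y|^2-R|y|)$. So $P_1^0(x,\cdot)\le\exp(L^C)\mu$ for $x\in B$. It follows that $P_1(x,\cdot)$ has a density with respect to $\mu$ of $L^2(\mu)$ norm at most $\exp(L^C)$.

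Let $\mathcal V$ be the span of the first $K$ eigenfunctions, and let $\tau=1+L^C/\lambda_K$ with $C$ large. By the spectral theorem, the density of $P_\tau(x,\cdot)$ is within $\frac12$ in $L^1(\mu)$ of some $u_x\in\mathcal V$. In particular $\|u_x\|_{L^1}\le\frac32$. By Auerbach's lemma, $\mathcal V$ with the $L^1(\mu)$ norm has a basis $v_1,\dots,v_K$ of unit vectors whose coordinate functionals have norm one. Then $|u_x|\le\frac32\sum_i|v_i|$. Thus Assumption~\ref{ass:D} holds with the measure $\frac32\sum_i|v_i|\,\mu$, of mass $\frac32K$. Substitution in \eqref{eq:nc} completes the proof.
\end{proof}

\begin{example}[Gaussian mixtures]
Let $\mu$ be a mixture, with arbitrary weights, of $K$ Gaussian laws $\mu_i$ with identity covariance and means of norm at most $r$. The derivatives of $U$ are, up to sign, cumulants of a law carried by the means. So we may take $R=C(1+r)^5$. If $\mu_i(u)=0$ for all $i$, the Gaussian Poincar\'e inequality gives $\mu(u^2)\le\mu(|\nabla u|^2)$. Hence $\lambda_K\ge1$ by the min--max principle, as observed in \cite{KLV}. Therefore
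\[
\rho(\mu^\Delta,\mu)\le K\big(2+d+r+\log(1/\Delta)\big)^C\Delta ,
\]
although $\lambda_1$ can be exponentially small in $r^2$.
\end{example}

\subsection{Optimality}

The factor $K$ in Theorem~\ref{thm:stat}(i) cannot be replaced by a smaller power. Let $E$ be a circle of length $\ell\ge4\pi$, and let $f=0$, $g=\sqrt2$ and $k=2\pi/\ell$. Consider the method of order $p$
\[
X_{j+1}=X_j+\sqrt{2\Delta}\,\eta_{j+1}-\Delta^{p+1}\sin kX_j
\]
with standard Gaussian increments. Assumption~\ref{ass:D} holds with $\tau=1$ and Lebesgue measure, so $K=\ell$. Since $t_{\rm mix}\le C\ell^2$, the theorem gives $\rho(\mu^\Delta,\mu)\le K(\log K)^C\Delta^p$.

In the other direction, Taylor's formula gives
\[
e^{k^2\Delta}\,\E_x\cos kX_1=\cos(kx-k\Delta^{p+1}\sin kx)\ge\cos kx+\tfrac12k\Delta^{p+1}\sin^2kx .
\]
Integrate against $\mu^\Delta$ and use $e^{k^2\Delta}-1\le2k^2\Delta$ to get
\[
\mu^\Delta(\cos kx)\ge\frac{\Delta^p}{8k}\big(1-\mu^\Delta(\cos2kx)\big).
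\]
Both cosines have mean zero under $\mu$. Thus $\rho(\mu^\Delta,\mu)\ge\min\{\frac12,K\Delta^p/(32\pi)\}$.

\subsection{Relationship to finite state perturbation theory}

For an irreducible chain on $K$ states, relative errors of size $\delta$ in the transition probabilities produce relative errors of order $K\delta$ in the stationary law \cite{OC}. The same phenomenon limits the power of a $K$-state automaton to distinguish two coins \cite{HC}. Theorem~\ref{thm:stat}(ii) is a counterpart in which the number of states is replaced by the mass of a dominating measure, and the domination may fail with probability $\frac12$. A bound on the total absolute variation of a martingale by a number of states also appears, for regular branching programs, in \cite{BRRY}. In the language of Stein's method, discussed in \cite{MST}, the estimate \eqref{eq:L1} is an $L^1$ Stein factor.

\section{Variance of the empirical time average}\label{sec:var}

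Slow mixing does affect the statistical error. It does not amplify the discretization error in the mean square sense either.

\begin{proposition}
Under the hypotheses of Theorem~\textup{\ref{thm:stat}}, for $|\phi|_H\le1$ and $T=N\Delta$,
\[
\E(\hat\phi_N-\bar\phi)^2\le C\Big(\vartheta^2+\frac{T_0}T\Big).
\]
\end{proposition}

\begin{proof}
Let $\Sigma_N=\sum_{j<N}(\phi(X_j)-\bar\phi)$ and $N_0=\lceil T_0/\Delta\rceil$. By Theorem~\ref{thm:stat}(i), $|\E_x\Sigma_N|\le C(\vartheta N+N_0)$ for all $x$ and $N$. Expand $\Sigma_N^2$ and condition on the earlier of the two indices. This gives $\E_x\Sigma_N^2\le CN(\vartheta N+N_0)$, which is at most $CNN_0$ when $N\le N_1:=\lceil N_0/\vartheta\rceil$.

For $N>N_1$, split the sum into at most $2N/N_1$ blocks of length at most $N_1$. The conditional mean of each block, given the path up to its start, is at most $C\vartheta N_1$ in modulus. The centered blocks are orthogonal, and each has second moment at most $CN_1N_0$. Hence $\E\Sigma_N^2\le C(\vartheta^2N^2+NN_0)$.
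\end{proof}

The two parameters of a simulation can thus be chosen almost independently. The length of the run is set by the mixing time. The time step is set by the number of metastable states, the time needed to settle into them, and the logarithm of the mixing time.

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math., 130 (2006).

\bibitem{BCESZ} K. Balasubramanian, S. Chewi, M. A. Erdogdu, A. Salim and M. Zhang, \emph{Towards a theory of non-log-concave sampling: first-order stationarity guarantees for Langevin Monte Carlo}, Proc. COLT, 2022.

\bibitem{BRRY} M. Braverman, A. Rao, R. Raz and A. Yehudayoff, \emph{Pseudorandom generators for regular branching programs}, SIAM J. Comput., 43 (2014).

\bibitem{CCHT} C. Chen, X. Chen, J. Hong and M. V. Tretyakov, \emph{Explicit geometric integrators for Langevin equations with superquadratic potentials}, arXiv:2611.19791.

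\bibitem{CDO} D. Crisan, P. Dobson and M. Ottobre, \emph{Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups}, Trans. Amer. Math. Soc., 374 (2021).

\bibitem{DF} A. Debussche and E. Faou, \emph{Weak backward error analysis for SDEs}, SIAM J. Numer. Anal., 50 (2012).

\bibitem{DD} N. Dmitriev and E. Dynkin, \emph{On characteristic roots of stochastic matrices}, Izv. Akad. Nauk SSSR Ser. Mat., 10 (1946).

\bibitem{Doob} J. L. Doob, \emph{Stochastic Processes}, Wiley, 1953.

\bibitem{DE} A. Durmus and A. Eberle, \emph{Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension}, Ann. Appl. Probab., 34 (2024).

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, Springer, 1984.

\bibitem{GW} A. Guillin and F.-Y. Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations, 253 (2012).

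\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011.

\bibitem{HC} M. E. Hellman and T. M. Cover, \emph{Learning with finite memory}, Ann. Math. Statist., 41 (1970).

\bibitem{KLV} F. Koehler, H. Lee and T.-D. Vuong, \emph{Efficiently learning and sampling multimodal distributions with data-based initialization}, arXiv:2411.09117.

\bibitem{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 32 (1985).

\bibitem{LMS} B. Leimkuhler, C. Matthews and G. Stoltz, \emph{The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics}, IMA J. Numer. Anal., 36 (2016).

\bibitem{MST} J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, \emph{Convergence of numerical time-averaging and stationary measures via Poisson equations}, SIAM J. Numer. Anal., 48 (2010).

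\bibitem{Mit} A. Yu. Mitrophanov, \emph{Sensitivity and convergence of uniformly ergodic Markov chains}, J. Appl. Probab., 42 (2005).

\bibitem{OC} C. A. O'Cinneide, \emph{Entrywise perturbation theory and error analysis for Markov chains}, Numer. Math., 65 (1993).

\bibitem{PP} G. Pag\`es and F. Panloup, \emph{Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds}, arXiv:2012.14310.

\bibitem{RRT} M. Raginsky, A. Rakhlin and M. Telgarsky, \emph{Non-convex learning via stochastic gradient Langevin dynamics: a nonasymptotic analysis}, Proc. COLT, 2017.

\bibitem{SS} T. Shardlow and A. M. Stuart, \emph{A perturbation theory for ergodic Markov chains and application to numerical approximations}, SIAM J. Numer. Anal., 37 (2000).

\bibitem{Talay} D. Talay, \emph{Second-order discretization schemes of stochastic differential systems for the computation of the invariant law}, Stochastics Stochastics Rep., 29 (1990).

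\bibitem{TT} D. Talay and L. Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl., 8 (1990).

\bibitem{TVW} E. Thiede, B. Van Koten and J. Weare, \emph{Sharp entrywise perturbation bounds for Markov chains}, SIAM J. Matrix Anal. Appl., 36 (2015).

\bibitem{VW} S. Vempala and A. Wibisono, \emph{Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices}, Proc. NeurIPS, 2019.

\bibitem{Ye} X. Ye, \emph{Mean square error analysis of stochastic Runge--Kutta integrators}, arXiv:2609.11528.

\end{thebibliography}

\end{document}
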